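\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{exe}{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Cremona Transformations and Factors of a Polynomial]
{Determinantal Cremona Transformations and the Factors of a Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By interpolation, the $k$-th multidegree of the standard Cremona
transformation of $\PP^n$ counts the monic factors of degree $k$ of a
squarefree polynomial of degree $n$. The count is stable under
perturbation. This gives a short proof of the theorems of
Gonzalez-Sprinberg and Pan on the multidegrees and Segre numbers of general
determinantal Cremona transformations. We also determine exactly which
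determinantal Cremona transformations share these numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field of any characteristic, let
$n\geq 2$, and let $\MM$ be the affine space of $(n+1)\times n$ matrices of
linear forms in $x_0,\ldots,x_n$. The signed maximal minors of $M\in\MM$, if
not all zero, define a rational map $F_M:\PP^n\dashrightarrow\PP^n$. We call
it a \emph{determinantal Cremona transformation} if it is birational and the
minors have no common factor. The basic example is the \emph{standard
Cremona transformation}
\[S_n=(1/x_0:\cdots:1/x_n).\]

Gonzalez-Sprinberg and Pan \cite{GP} found the \emph{multidegrees} $d_k$ and
the \emph{Segre numbers} $s_k$ of a general $F_M$ by deforming its base
scheme to that of $S_n$ in the Hilbert scheme and evaluating mixed volumes.
The shortest other proof we know starts from the $n$ classical bilinear
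equations satisfied by the graph. One shows that they cut out the graph and
nothing else, and then applies B\'ezout's theorem in $\PP^n\times\PP^n$; for
this approach see \cite[Chap.~7]{Dol}, \cite{RS} and \cite{BC}. There are
also more general formulas, for monomial maps \cite{Alu} and for perfect
ideals of height two \cite{CR}.

The proof given here needs neither the irreducibility of the scheme defined
by the bilinear equations, nor its dimension, nor B\'ezout's theorem. For
$S_n$ we choose linear spaces on which the equations say that two
polynomials in one variable have a prescribed product, and we list the
solutions. They are simple and avoid the base scheme, so their number is the
same for a general matrix. The whole argument is in
Section~\ref{sec:factors}.

We state the results of \cite{GP} with their original numbering.

\begin{teo}\label{teo1}
There is a dense open set $U\subset\MM$, containing a matrix of $S_n$, such
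that for every $M\in U$ the map $F_M$ is a determinantal Cremona
transformation whose multidegrees and Segre numbers are those of $S_n$.
\end{teo}

\begin{teo}\label{teo2}
One has $d_k(S_n)=\binom nk$ for $0\leq k\leq n$.
\end{teo}

\begin{teo}\label{teo3}
For $0\leq k\leq n-2$ one has
\[s_k(S_n)=(-1)^{n-k-1}\sum_{j=0}^{n-k}(-1)^j\binom{n-k}{j}\binom nj
n^{n-k-j}.\]
\end{teo}

\begin{cor}\label{cor4}
Let $B$ be the base scheme of $S_n$. The Chow group $A_{n-2}(B)$ is free on
the components $\alpha_{ij}=\{x_i=x_j=0\}$, $i<j$. For $0\le k\leq n-3$ the
group $A_k(B)$ is infinite cyclic, generated by the class $\ell_k$ of any
coordinate $k$-plane. Moreover
\[s(B,\PP^n)=\sum_{i<j}[\alpha_{ij}]+\sum_{k=0}^{n-3}s_k(S_n)\,\ell_k.\]
\end{cor}

In \cite{GP} determinantal transformations are introduced as given by
matrices with general entries, and Theorem~1 is stated for those with
generically reduced base scheme. With that definition, it is contained in
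Theorem~\ref{teo1} above. It can also be read as a claim about \emph{all}
determinantal Cremona transformations with generically reduced base scheme.
That claim is true for $n\leq3$ and false for every $n\geq4$. Our argument
extends to every transformation for which the conclusion does hold:

\begin{teo}\label{teo5}
Let $F=F_M$ be a determinantal Cremona transformation. Put
$D_r=\{x\in\PP^n:\rank M(x)\leq n-r\}$, and let $\dim\emptyset=-1$.

(i) $F$ has the multidegrees of $S_n$, or equivalently its Segre numbers, if
and only if
\begin{equation}\tag{$*$}
\dim D_r<n-r\qquad\text{for }1\leq r\leq n.
\end{equation}

(ii) If $n\leq 3$ and the base scheme is generically reduced, then $(*)$
holds.

(iii) For each $n\geq4$ there is such an $F$ with generically reduced base
scheme and $d_{n-1}(F)=n-1$.
\end{teo}

Condition $(*)$ is known in commutative algebra as $G_{n+1}$, and its
sufficiency is a case of \cite[Thm.~5.7]{CR}.

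The idea of comparing $F_M$ with $S_n$ is due to \cite{GP}, and so is the
passage from multidegrees to Theorem~\ref{teo3} and Corollary~\ref{cor4}.
It is classical that multiplication of binary forms,
$\PP^k\times\PP^{n-k}\to\PP^n$, has degree $\binom nk$, and that polynomials
can be multiplied by evaluation and interpolation. We have not seen these
facts applied to $S_n$. Lemma~\ref{lem6}, used only for the necessity of
$(*)$, adapts Lov\'asz's proof of the two families theorem of Bollob\'as
\cite{Lov}.

\section{Graphs, multidegrees and Segre numbers}\label{sec:graph}

Let $F=F_M$, and let $B$ be the scheme defined by the maximal minors of $M$.
The closure $\Gamma\subset\PP^n\times\PP^n$ of the graph of $F$ is the
blowing-up of $\PP^n$ along $B$. If $H_1,H_2$ are the hyperplane classes of
the two factors, the exceptional divisor $E$ has class $nH_1-H_2$. The
multidegrees of $F$ are
\[d_k=\int_\Gamma H_1^{n-k}H_2^k,\qquad 0\leq k\leq n.\]
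Thus $d_0=1$, $d_1$ is the degree of the minors after removal of their
common factor, and $d_n=1$ if and only if $F$ is birational. In that case
$d_{n-1}$ is the degree of $F^{-1}$.

The Segre class $s(B,\PP^n)$ is the push-forward to $B$ of
$\sum_{i\geq1}(-1)^{i-1}E^i$ (\cite[Cor.~4.2.2]{Ful}), and $s_k$ is the
degree of its $k$-dimensional part. Expanding $(nH_1-H_2)^{n-k}H_1^k$ gives,
for $k<n$,
\begin{equation}\label{segre}
s_k=(-1)^{n-k-1}\sum_{j=0}^{n-k}(-1)^j\binom{n-k}{j}n^{n-k-j}d_j.
\end{equation}
This system is triangular, so the $s_k$ and the $d_k$ determine each other.

Write points of the target as rows $y$, and let $W\subset\PP^n\times\PP^n$
be defined by the $n$ bilinear equations
\begin{equation}\label{bil}
yM(x)=0.
\end{equation}
By Cramer's rule, the schemes $W$ and $\Gamma$ coincide over
$\PP^n\setminus B$. In particular $\Gamma\subset W$.

A \emph{$k$-slice} is a product
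$P=\PP(L)\times\PP(L')\subset\PP^n\times\PP^n$ of linear spaces of
dimensions $k$ and $n-k$. A solution $(x,y)\in P$ of \eqref{bil} is
\emph{simple} if the Jacobian of the $n$ equations, in local coordinates on
$P$, is invertible there. This means that for $\dot x\in L$ and
$\dot y\in L'$,
\begin{equation}\label{simple}
yM(\dot x)+\dot yM(x)=0\quad\Longrightarrow\quad
\dot x\in\KK x,\ \ \dot y\in\KK y.
\end{equation}
A solution is \emph{good} if it is simple and $\rank M(x)=n$, that is,
$x\notin B$. At a good solution $\Gamma$ is smooth and meets $P$
transversally. Hence, by the definition of $d_k$, \emph{if all the solutions
in some $k$-slice are good, their number is $d_k$}. The slice need not be
general.

\section{Interpolation and factors of a polynomial}\label{sec:factors}

The map $S_n$ is given by the matrix $M_0$ for which
\[yM_0(x)=(x_0y_0-x_ny_n,\ \ldots,\ x_{n-1}y_{n-1}-x_ny_n).\]
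Its base points are the points with at least two zero coordinates.

\begin{proof}[Proof of Theorem~\ref{teo2}]
Fix a polynomial $w\in\KK[t]$ of degree $n$ with distinct roots, and
distinct $a_0,\ldots,a_n\in\KK$ which are not roots of $w$. Let $P_k$ be the
$k$-slice parametrized by
\[x_i=u(a_i),\qquad y_i=\frac{v(a_i)}{w(a_i)},\]
where $u,v\in\KK[t]$ are nonzero, $\deg u\leq k$ and $\deg v\leq n-k$.

The equations \eqref{bil} say that the products $x_iy_i$ have a common value
$c$, that is, $uv-cw$ vanishes at the $n+1$ points $a_i$. Since its degree
is at most $n$, they say that
\[uv=cw.\]
Here $c\neq0$ because $u,v\neq0$, and so $\deg u=k$ and $\deg v=n-k$. The
solutions in $P_k$ therefore correspond to the $\binom nk$ ways of giving
$k$ roots of $w$ to $u$ and the others to $v$.

Each solution is good. Indeed, $u$ divides $w$, so no $x_i$ vanishes. By the
same interpolation, the equation in \eqref{simple} reads
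$\dot uv+u\dot v\in\KK w$. As $u$ divides $w$ and is prime to $v$, it
divides $\dot u$. Since $\deg\dot u\leq k$, we get $\dot u\in\KK u$.
Likewise $\dot v\in\KK v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo1}]
Keep the slice $P_k$ and let the matrix vary. Let $Y\subset\MM\times P_k$ be
the scheme defined by \eqref{bil}. The solutions that are not good form a
closed subset of $Y$, given by the vanishing of the Jacobian determinant or
of all maximal minors of $M(x)$. Its image in $\MM$ is closed, since $P_k$
is projective. So the matrices having only good solutions in $P_k$ form an
open set $U_k$, and we have just seen that $M_0\in U_k$.

Over $U_k$ the projection $Y\to\MM$ is proper, and it is \'etale by the
Jacobian criterion. It is thus a finite \'etale covering of the irreducible
variety $U_k$, so all its fibres have as many points as the fibre over
$M_0$. Hence $F_M$ is defined and $d_k(F_M)=\binom nk$ for all $M\in U_k$.

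Take $U=U_0\cap\cdots\cap U_n$. For $M\in U$, the equalities $d_1=n$ and
$d_n=1$ say that $F_M$ is a determinantal Cremona transformation. Its Segre
numbers are those of $S_n$ by \eqref{segre}.
\end{proof}

\section{Arbitrary determinantal Cremona transformations}

This section is not needed for Theorems~\ref{teo1}--\ref{teo3} or
Corollary~\ref{cor4}.

\begin{lem}\label{lem6}
A $k$-slice containing $\binom nk$ simple solutions of \eqref{bil} contains
no other solution.
\end{lem}

\begin{proof}
Put $f(x,y)=yM(x)\in\KK^n$. For a solution $z=(x,y)$, the spaces $f(L,y)$
and $f(x,L')$ have dimensions at most $k$ and $n-k$. Enlarge them to
subspaces of exactly these dimensions, with Pl\"ucker vectors
$p_z\in\bigwedge^k\KK^n$ and $q_z\in\bigwedge^{n-k}\KK^n$.

Let $z$ be simple. Then $\KK^n=f(L,y)\oplus f(x,L')$ by \eqref{simple}, so
$p_z\wedge q_z\neq0$. If $z'=(x',y')$ is any other solution, then
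$f(x,y')\neq0$; otherwise \eqref{simple} would give first $y'\in\KK y$ and
then $x'\in\KK x$. This vector lies in both $f(L,y')$ and $f(x,L')$, so
$p_{z'}\wedge q_z=0$.

The vectors $q_z$ of the $\binom nk$ simple solutions are therefore
independent, and form a basis of $\bigwedge^{n-k}\KK^n$. For a further
solution $z'$, the nonzero vector $p_{z'}$ would pair to zero with this
whole basis, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo5}]
(i) Let $Z=W\cap(B\times\PP^n)$, so that $W=\Gamma\cup Z$ as sets. The fibre
of $W$ over a point where $M$ has rank $n-r$ is a $\PP^r$. Hence $(*)$ means
that $\dim Z<n$.

This in turn holds if and only if, for every $k$, a general $k$-slice misses
$Z$. In one direction, each general hyperplane from either factor lowers the
dimension of a nonempty closed set. In the other, take general linear forms
$\lambda_i(x),\mu_i(y)$ for $1\leq i\leq n$. The equations
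$\lambda_i\mu_i=0$ define a union of $2^n$ general slices. They also define
$n$ hyperplanes in the Segre embedding, so they have a common zero on $Z$ if
$\dim Z\geq n$.

Since $F$ is birational, both projections are open immersions on a dense
open set $V\subset\Gamma\setminus Z$. A general $k$-slice $P$ misses
$\Gamma\setminus V$, which has dimension less than $n$. It meets $V$
transversally, by Bertini's theorem that a general hyperplane is transversal
to a given smooth locally closed subvariety of $\PP^n$. So the solutions in
$P$ are $d_k(F)$ good ones, together with the points of $Z\cap P$.

If $(*)$ holds, then $Z\cap P$ is empty. Change coordinates in the source
and the target so that $P$ becomes $P_k$. Then $M\in U_k$, and
$d_k(F)=\binom nk$. Conversely, if $d_k(F)=\binom nk$ for all $k$, then
$Z\cap P$ is empty for all $k$ by Lemma~\ref{lem6}, and $(*)$ holds. The
assertion on Segre numbers follows from \eqref{segre}.

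(ii) It suffices to check $(*)$ for $r=1$, $2$ and $n$. For $r=1$ it holds
because the minors have no common factor. At a point of $D_2$ all minors of
size $n-1$ vanish, hence so do the differentials of the maximal minors, and
$B$ is singular there. As $B$ is generically reduced, $\dim D_2\le n-3$.
Finally, if $M(p)=0$, then $F$ is constant along the lines through $p$ and
cannot be birational. So $D_n$ is empty.

(iii) See Example~\ref{counter} below.
\end{proof}

\section{Remaining proofs and examples}

\begin{proof}[Proof of Theorem~\ref{teo3}]
Substitute $d_j=\binom nj$ in \eqref{segre}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor4}]
The components of $B$ are the $\binom{n+1}2$ linear spaces $\alpha_{ij}$,
and they form a basis of $A_{n-2}(B)$. Every subvariety of $B$ lies in one
of them, so coordinate $k$-planes generate $A_k(B)$.

Let $k\leq n-3$. Two coordinate $k$-planes that differ by the exchange of one
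coordinate lie in a coordinate $(k+1)$-plane, which is contained in $B$. So
they have the same class, and by repeated exchanges all coordinate
$k$-planes have the same class $\ell_k$. It has degree $1$. Hence
$A_k(B)$ is infinite cyclic, and the $k$-dimensional part of $s(B,\PP^n)$ is
$s_k\ell_k$.

Permutations of the coordinates preserve $B$ and act transitively on the
$\alpha_{ij}$, so these have equal coefficients in $s(B,\PP^n)$. The
coefficients add up to $s_{n-2}=n^2-\binom n2=\binom{n+1}2$, so each is $1$.
\end{proof}

\begin{exe}
If the base scheme of a determinantal Cremona transformation is smooth, the
proof of Theorem~\ref{teo5}(ii) shows that $D_2$ is empty, so $(*)$ holds.
For $n=3$ one recovers the multidegrees $(1,3,3,1)$ and the Segre numbers
$s_1=6$, $s_0=-28$ of the cubo-cubic transformation.
\end{exe}

\begin{exe}\label{counter}
Let $n\geq4$ and $\sigma=x_0+x_1+x_2$. Let $M$ be the matrix for which the
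entries of $yM(x)$ are
\[x_iy_i-x_{n-1}y_{n-1}\quad(0\leq i\leq n-2),\qquad
\sigma y_n-x_ny_{n-1}.\]
Up to a common sign, its signed maximal minors are
\[F_i=\sigma\,\frac{x_0\cdots x_{n-1}}{x_i}\quad(0\leq i\leq n-1),\qquad
F_n=x_0\cdots x_{n-2}\,x_n.\]
Separating the cases $\sigma\neq0$ and $\sigma=0$, one finds that the
components of $B$ are the linear spaces
\[\{x_i=x_j=0\}\quad(i<j\leq n-1),\qquad
\{\sigma=x_i=0\}\quad(i\neq n-1).\]
At the generic point of each, only the two displayed forms vanish among
$x_0,\ldots,x_n,\sigma$. In the first case $F_j$ and $F_i$ are unit
multiples of $x_i$ and $x_j$. In the second, $F_n$ is a unit multiple of
$x_i$, and $F_i$ (or $F_0$, if $i=n$) is a unit multiple of $\sigma$. So $B$
has codimension $2$ and is generically reduced.

Dividing the $F_i$ by $\sigma x_0\cdots x_{n-1}$, we write the map as
$y_i=1/x_i$ for $i<n$ and $y_n=x_n/(\sigma x_{n-1})$. It is therefore
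birational. After clearing denominators, its inverse is
\[x_i=\frac{y_0\cdots y_{n-1}}{y_i}\quad(i<n),\qquad
x_n=\Big(\frac1{y_0}+\frac1{y_1}+\frac1{y_2}\Big)\,y_0\cdots y_{n-2}\,y_n.\]
These are forms of degree $n-1$ without common factor. Hence
$d_{n-1}(F)=n-1$, whereas $d_{n-1}(S_n)=n$.

For $n=4$ the matrix is
\[M=\begin{pmatrix}
x_0&0&0&0\\ 0&x_1&0&0\\ 0&0&x_2&0\\ -x_3&-x_3&-x_3&-x_4\\ 0&0&0&\sigma
\end{pmatrix}.\]
It has rank $1$ along the line $x_0=x_1=x_2=0$, so $(*)$ fails for $r=3$.
The product of this line with the hyperplane $y_3=0$ lies in $W$, and it
carries the missing fourth solution in a general $3$-slice.
\end{exe}

\end{document}
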